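# Commuting operators of finite non-Hermitian rank: a structure theorem and von Neumann's inequality in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $d\ge 3$ commuting contractions with defect ranks at most $n$, on a Hilbert space of any dimension, satisfy the matrix-valued von Neumann inequality with constant $(84\log dn)^{d-2}$. They are therefore jointly similar to a tuple with a commuting unitary dilation. This applies to all commuting dissipative operators with imaginary parts of finite rank. The proof rests on a structure theorem which needs no hypothesis on the discriminant variety. No rate of decay of the eigenvalues of the defects can replace the finite rank assumption.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Interpolation modulo a Blaschke product. 4. Statement of the structure theorem. 5. Three versions of von Neumann's inequality. 6. The finite rank hypothesis. 7. Proof of the structure theorem.

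## 1. Introduction

### 1.1. The classical case

Let $T=(T_1,\dots,T_d)$ be a tuple of commuting contractions on a complex Hilbert space $H$. For a polynomial $p=\sum_\alpha p_\alpha z^\alpha$ with square matrix coefficients, put $p(T)=\sum_\alpha p_\alpha\otimes T^\alpha$, and let $\|p\|_\infty$ be the supremum of $\|p(z)\|$ over the closed polydisc. We denote by $\kappa(T)\in[1,\infty]$ the least constant such that
$$\|p(T)\|\le\kappa(T)\,\|p\|_\infty$$
for all such polynomials, of all matrix sizes. A *commuting unitary dilation* of $T$ is a tuple $U$ of commuting unitaries on a space containing $H$ such that $T^\alpha=P_HU^\alpha|_H$ for all $\alpha\in\mathbb Z_+^d$.

**Theorem 1.1** (von Neumann, Sz.-Nagy, Andô; see [3, 18]). *If $d\le2$, then $T$ has a commuting unitary dilation and $\kappa(T)=1$.*

For pairs whose defects, or imaginary parts, have finite rank, much more is known. Livšic's theory of vessels [11] attaches to such a pair a real algebraic curve and, under suitable hypotheses on it, a functional model on a compact Riemann surface. Alpay, Pinhas and Vinnikov [2] characterized the model spaces for irreducible curves and line bundles, and deduced a Beurling–Lax theorem. For dilations on algebraic curves in the bidisc, see [1, 8].

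### 1.2. Three or more operators

Theorem 1.1 fails for $d=3$, already for matrices [12, 19]. Hence finite rank does not guarantee a dilation. Ray [16] recently showed that von Neumann's inequality for triples does not hold with any universal constant.

The positive results are of two kinds. The first produces a dilation under additional positivity or algebraic conditions. Examples are [9], the finite rank classes of Barik, Das and Sarkar [5], and the vessel conditions of Shamovich and Vinnikov [17] for dissipative tuples.

The second allows a constant which depends on a size parameter. Adapting arguments of Bourgain [7], Daher obtained a constant of order $(\log N)^d$ for $N\times N$ matrices [15, Corollary 4.21]. Hartz [10] obtained the order $(\log m)^{d-2}$ for polynomials of degree $m$.

Neither kind covers a general finite rank tuple on an infinite dimensional space, which is the basic object of Livšic's theory. To our knowledge it was not known whether $\kappa(T)$ is finite for such a tuple.

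### 1.3. Operators of finite rank

Our main result settles this question.

**Theorem 1.2.** *Let $d\ge3$ and $n\ge1$. Let $T_1,\dots,T_d$ be commuting contractions on a Hilbert space of any dimension, with $\operatorname{rank}(I-T_jT_j^*)\le n$ for every $j$. Then*
$$\kappa(T)\le(84\log dn)^{d-2}.\tag{1.1}$$
*Consequently there is an invertible operator $X$, with $\|X\|\,\|X^{-1}\|\le(84\log dn)^{d-2}$, such that $(X^{-1}T_1X,\dots,X^{-1}T_dX)$ has a commuting unitary dilation.*

Taking adjoints gives the same result when $\operatorname{rank}(I-T_j^*T_j)\le n$ for every $j$. For matrices, Theorem 1.2 is essentially Daher's bound. What is new is that the rank replaces the dimension.

The reason is a structure theorem (Theorem 4.1). The tuple $T$ is a compression of a commuting tuple which, on an invariant subspace of codimension at most $4(dn)^3$, is a direct sum of coisometries and of isometries living on an algebraic curve. In particular, for every scalar polynomial, von Neumann's inequality holds with constant one up to an operator of rank at most $4(dn)^3$.

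We also show that $\kappa(T)$ is finite as soon as *one* of the operators is completely non-unitary with finite defects (Theorem 5.3).

The form of Theorem 1.2 cannot be improved in three respects. The similarity is needed, by Parrott's example [12]. The constant must tend to infinity with $n$. No decay condition on the defects can replace finite rank. The last two facts are deduced from [16] in Theorem 6.1. We do not determine the exact order of growth in $n$.

### 1.4. Structure of the paper

Section 2 collects the standard results that we use. Section 3 constructs a linear interpolation operator of logarithmic norm. The structure theorem is stated in Section 4 and applied in Section 5, which contains the proof of Theorem 1.2. Section 6 concerns the necessity of the hypothesis. The proof of the structure theorem is postponed to Section 7.

## 2. Preliminaries

We write $\mathbb D$ and $\mathbb T$ for the unit disc and the unit circle, and $\sigma$ for normalized arc length. The operator of multiplication by $\Phi$ on a vector-valued Hardy space $H^2(E)$ is denoted by $M_\Phi$.

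### 2.1. Dilations and similarity

It is immediate that $\kappa(T^*)=\kappa(T)$, and that $\kappa$ of a direct sum is the supremum over the summands. The number $\kappa$ does not increase when we delete an operator, multiply the tuple by $t\in(0,1)$, restrict to an invariant subspace, or compress to a coinvariant subspace.

Commuting isometries extend to commuting unitaries [18, Chapter I]. Thus $\kappa=1$ for commuting isometries and for commuting coisometries.

Paulsen's similarity theorem and Arveson's dilation theorem combine to give the following statement [13, Chapters 7 and 9].

**Theorem 2.1.** *If $\kappa(T)<\infty$, there is an invertible $X$ with $\|X\|\,\|X^{-1}\|\le\kappa(T)$ such that $X^{-1}TX$ has a commuting unitary dilation.*

### 2.2. The commutant of one contraction

The next statement combines the commutant lifting theorem with the Sz.-Nagy–Foias model [18, Chapters II and VI]. It is used only in Theorem 5.3.

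**Theorem 2.2.** *Let $T_1$ be a completely non-unitary contraction on $H$ whose two defect operators have rank at most $n$. Its minimal unitary dilation $U$ is unitarily equivalent to multiplication by $\zeta$ on a reducing subspace of $L^2(\mathbb T,\mathbb C^{2n})$. Let $\mathcal K_+=\bigvee_{k\ge0}U^kH$. For every contraction $B$ commuting with $T_1$ there is a contraction $Y$ which commutes with $U$, leaves $\mathcal K_+$ invariant, and satisfies $P_HYx=BP_Hx$ for $x\in\mathcal K_+$.*

## 3. Interpolation modulo a Blaschke product

The method of this section goes back to Bourgain [7] and Daher; see [15, Chapter 4] and [10, Section 2]. We give a direct construction, because on an infinite dimensional space we must also control the remainder of the interpolation. Put
$$L_m=2e\,(3+\log m).$$

**Lemma 3.1.** *Let $\theta$ be a Blaschke product of degree $m\ge1$. There is a function $K(\zeta,w)$ on $\mathbb T\times\overline{\mathbb D}$ with the following properties.*

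*(a) If $f$ is holomorphic near $\overline{\mathbb D}$, then so is $(I_\theta f)(w)=\int_{\mathbb T}K(\zeta,w)f(\zeta)\,d\sigma(\zeta)$, and $f-I_\theta f$ is divisible by $\theta$.*

*(b) $\int_{\mathbb T}|K(\zeta,w)|\,d\sigma(\zeta)\le L_m$ for every $w\in\mathbb T$.*

*(c) $K=b^2$, where $b$ is continuous on $\mathbb T\times\overline{\mathbb D}$ and holomorphic in $w\in\mathbb D$.*

**Proof.** Consider the de Branges–Rovnyak kernel
$$k(\zeta,w)=\frac{1-\theta(w)\overline{\theta(\zeta)}}{1-w\bar\zeta},\qquad\zeta\in\mathbb T.$$
It is jointly continuous, and holomorphic in $w$ on a fixed neighborhood of $\overline{\mathbb D}$. Integration against it gives the orthogonal projection $P_\theta$ of $H^2$ onto $H^2\ominus\theta H^2$.

The function $\rho(\zeta)=k(\zeta,\zeta)=|\theta'(\zeta)|$ is positive and real analytic on $\mathbb T$. It satisfies
$$\int\rho\,d\sigma=m,\qquad\int|k(\zeta,w)|^2\,d\sigma(\zeta)=\rho(w)\quad(w\in\mathbb T).\tag{3.1}$$
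Choose $h$ holomorphic near $\overline{\mathbb D}$ with $\operatorname{Re}h=\log\rho$ on $\mathbb T$. Set $\varepsilon=1/(3+\log m)$ and
$$K(\zeta,w)=k(\zeta,w)\,e^{\varepsilon(h(\zeta)-h(w))}.$$
Then $I_\theta f=e^{-\varepsilon h}P_\theta(e^{\varepsilon h}f)$, which proves (a).

For (b), fix $w\in\mathbb T$ and write $a=\rho(w)$. The bound $|k(\zeta,w)|\le2/|\zeta-w|$ and (3.1) give
$$\sigma\{\zeta:|k(\zeta,w)|>t\}\le\min(1/t,\;a/t^2).$$
Let $s=1/(1-\varepsilon)$. Since $\varepsilon\le1/3$,
$$\|k(\cdot,w)\|_s^s\le s\int_0^at^{s-2}\,dt+sa\int_a^\infty t^{s-3}\,dt=\frac{1-\varepsilon}{\varepsilon(1-2\varepsilon)}\,a^{s-1}\le\frac2\varepsilon\,a^{s-1}.$$
Hence $\|k(\cdot,w)\|_s\le(2/\varepsilon)a^\varepsilon$. Hölder's inequality now yields
$$\int|K(\zeta,w)|\,d\sigma(\zeta)=a^{-\varepsilon}\int|k(\zeta,w)|\,\rho(\zeta)^\varepsilon\,d\sigma(\zeta)\le\frac2\varepsilon\,m^\varepsilon\le L_m.$$

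For (c), let $w\ne\zeta$. The denominator of $k$ has positive real part, and the numerator either vanishes or has positive real part. Also $k(\zeta,\zeta)>0$. So $k$ takes no value in $(-\infty,0)$, and it does not vanish for $w\in\mathbb D$. We may take $b=\sqrt k\,e^{\varepsilon(h(\zeta)-h(w))/2}$ with the principal square root. ∎

**Proposition 3.2.** *Let $R$ be an operator on $H$ with $\|R\|<1$. Let $B(\zeta)$, $\zeta\in\mathbb T$, be a norm continuous family of operators commuting with $R$. Then*
$$\Big\|\int K(\zeta,R)B(\zeta)\,d\sigma(\zeta)\Big\|\le L_m\max_{\zeta\in\mathbb T}\|B(\zeta)\|.$$

**Proof.** Let $U$ be a unitary dilation of $R$, and let $\mu_x$ be its spectral measure at $x\in H$. Since $b(\zeta,R)=P_Hb(\zeta,U)|_H$, Lemma 3.1(b) gives
$$\int\|b(\zeta,R)x\|^2\,d\sigma(\zeta)\le\iint|K(\zeta,w)|\,d\sigma(\zeta)\,d\mu_x(w)\le L_m\|x\|^2.$$
The same estimate holds for $b(\zeta,R)^*$. By commutativity,
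$$\langle K(\zeta,R)B(\zeta)x,y\rangle=\langle B(\zeta)\,b(\zeta,R)x,\;b(\zeta,R)^*y\rangle .$$
Integrate and apply the Cauchy–Schwarz inequality. ∎

## 4. Statement of the structure theorem

**Theorem 4.1.** *Let $d\ge2$ and $n\ge1$. Let $T$ be a $d$-tuple of commuting contractions on $H$ with $\operatorname{rank}(I-T_jT_j^*)\le n$ for every $j$. There is a tuple $S$ of commuting contractions on a space $\mathcal K\supset H$ with $S_j^*|_H=T_j^*$, and there are mutually orthogonal $S$-invariant subspaces $\mathcal M$ and $H_\infty$, such that:*

*(a) the subspace $\mathcal K_1=\mathcal M\oplus H_\infty$ has codimension at most $4(dn)^3$ in $\mathcal K$;*

*(b) the restrictions $S_j|_{H_\infty}$ are coisometries;*

*(c) $\mathcal M$ is a subspace of $H^2(\mathbb C^r)$ with $r\le dn$, on which $S_j$ acts isometrically as multiplication by a linear matrix pencil $\Phi_j(z)$, and $S_1\cdots S_d$ acts as multiplication by $z$;*

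*(d) the tuple $S|_{\mathcal M}$ is annihilated by the polynomials*
$$\det\big(z_jI-\Phi_j(z_1\cdots z_d)\big),\qquad j=1,\dots,d,\tag{4.1}$$
*whose common zero set has dimension at most one.*

The polynomials (4.1) play the role of the discriminant equations of a vessel. Their zero set may be singular or reducible, and they may have multiple factors.

By Section 2.1, properties (b) and (c) imply
$$\kappa(S|_{\mathcal K_1})\le1.\tag{4.2}$$

**Corollary 4.2.** *Under the hypotheses of Theorem 4.1, for every scalar polynomial $p$ the operator $p(T)$ is the sum of an operator of norm at most $\|p\|_\infty$ and an operator of rank at most $4(dn)^3$.*

**Proof.** Write $p(T)=P_Hp(S)P_{\mathcal K_1}|_H+P_Hp(S)(I-P_{\mathcal K_1})|_H$ and use (4.2). ∎

The proof of Theorem 4.1 proceeds as follows.

- **Step 1.** Represent the operators by contractive linear pencils, which need not commute.
- **Step 2.** Divide by the submodule generated by the relations of $T$.
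- **Step 3.** Show that this submodule determines a vector bundle of controlled degree.
- **Step 4.** Show that the pencils are commuting unitaries on the orthogonal bundle.
- **Step 5.** Bound the dimension of what remains.

## 5. Three versions of von Neumann's inequality

We first estimate $\kappa$ for finite dimensional extensions of tuples with a dilation.

**Proposition 5.1.** *Let $S$ be a $d$-tuple of commuting contractions on $\mathcal K$, where $d\ge2$. Suppose that $\mathcal K_1$ is an invariant subspace of codimension at most $N$, where $N\ge1$, and that $\kappa(S|_{\mathcal K_1})\le1$. Then*
$$\kappa(S)\le(2L_N+1)^{d-2}.$$

**Proof.** We use induction on $d$. The case $d=2$ is Theorem 1.1.

Let $d\ge3$. Replacing $S$ by $tS$ and letting $t\uparrow1$ at the end, we may assume that all $\|S_j\|<1$. The tuple $S'=(S_1,\dots,S_{d-1})$ satisfies the hypothesis with the same $N$.

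Choose a Blaschke product $\theta$ of degree $N$ whose zeros include, with multiplicities, the eigenvalues of the operator induced by $S_d$ on $\mathcal K/\mathcal K_1$. By the Cayley–Hamilton theorem,
$$\theta(S_d)\mathcal K\subset\mathcal K_1.\tag{5.1}$$

Let $p$ be a matrix polynomial with $\|p\|_\infty\le1$. Apply Lemma 3.1 in the last variable:
$$p(z',w)=p_1(z',w)+\theta(w)\,q(z',w),\qquad p_1(z',w)=\int K(\zeta,w)\,p(z',\zeta)\,d\sigma(\zeta).$$
Here $p_1$ and $q$ are polynomials in $z'$ whose coefficients are holomorphic near $\overline{\mathbb D}$. By Lemma 3.1(b), $\|p_1\|_\infty\le L_N$. Since $|\theta|=1$ on $\mathbb T$, it follows that $\|q\|_\infty\le L_N+1$.

The operators $p(S',\zeta)$ commute with $I\otimes S_d$ and have norm at most $\kappa(S')$. Proposition 3.2 therefore gives
$$\|p_1(S)\|\le L_N\,\kappa(S').$$

The operator $\theta(S_d)$ is a contraction, and $q$ is a uniform limit of polynomials on the closed polydisc. By (5.1),
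$$\|q(S)\,(I\otimes\theta(S_d))\|\le\|q(S|_{\mathcal K_1})\|\le L_N+1.$$
Adding the two estimates gives $\kappa(S)\le L_N\kappa(S')+L_N+1\le(2L_N+1)\kappa(S')$. ∎

The first version of the inequality is Theorem 1.2.

**Proof of Theorem 1.2.** Take $S$ from Theorem 4.1 and put $N=4(dn)^3$. Since $H$ is coinvariant for $S$, (4.2) and Proposition 5.1 give
$$\kappa(T)\le\kappa(S)\le(2L_N+1)^{d-2}.$$
We have $2L_N+1\le12(3+\log N)$. Since $dn\ge3$, we also have $3+\log N\le7\log dn$. This proves (1.1), and Theorem 2.1 provides $X$. ∎

The second version is in the setting of Livšic's theory. It shows that, up to similarity, the additional conditions of [17] are unnecessary in finite rank.

**Theorem 5.2** (version II: dissipative operators). *Let $d\ge3$ and $n\geq1$. Let $A_1,\dots,A_d$ be commuting bounded operators on $H$ such that each $(A_j-A_j^*)/i$ is positive and has rank at most $n$. There are an invertible $X$, with $\|X\|\,\|X^{-1}\|\le(84\log dn)^{d-2}$, and a strongly continuous unitary group $(U(t))_{t\in\mathbb R^d}$ on a space containing $H$, such that*
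$$X^{-1}e^{i(t_1A_1+\dots+t_dA_d)}X=P_HU(t)|_H,\qquad t_1,\dots,t_d\ge0.$$

**Proof.** The Cayley transforms $T_j=(A_j-i)(A_j+i)^{-1}$ commute, the operators $I-T_j$ are invertible, and
$$I-T_jT_j^*=2\,(A_j+i)^{-1}\,\frac{A_j-A_j^*}{i}\,(A_j^*-i)^{-1}.$$
So Theorem 1.2 applies. Let $(U_1,\dots,U_d)$ be a commuting unitary dilation of $T'=X^{-1}TX$. We may assume that no proper reducing subspace contains $H$.

Let $E_j$ be the projection onto $\ker(I-U_j)$. Since $I-T_j'$ is invertible, the mean ergodic theorem gives
$$\langle E_jx,x\rangle=\lim_{m\to\infty}\frac1m\sum_{k<m}\langle (T_j')^kx,x\rangle=0,\qquad x\in H.$$
The kernel of $E_j$ is thus a reducing subspace containing $H$, so $E_j=0$.

Put $e_t(z)=\exp\big(-t\frac{1+z}{1-z}\big)$. Then $U(t)=\prod_je_{t_j}(U_j)$ is a strongly continuous unitary group. For $t_j\ge0$ and $0<s<1$,
$$P_H\prod_je_{t_j}(sU_j)\Big|_H=\prod_je_{t_j}(sT_j').$$
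Let $s\uparrow1$. The left side converges strongly, by bounded convergence. The right side converges in norm, because $1$ is not in the spectrum of $T_j'$. Finally, $e_t(T_j)=e^{itA_j}$. ∎

In the third version only one operator is restricted, at the price of a larger constant.

**Theorem 5.3** (version III: one operator of finite defect). *Let $T$ be a $d$-tuple of commuting contractions, where $d\ge2$. Suppose that $T_1$ is completely non-unitary and that its two defect operators have rank at most $n$, where $n\ge 1$. Then $\kappa(T)\le(2n)^{(d-2)/2}$.*

**Proof.** Let $Z_1,\dots,Z_l$ be contractions on $\mathbb C^m$, not necessarily commuting. For a matrix polynomial $f$ put $f\langle Z\rangle=\sum f_\alpha\otimes Z_1^{\alpha_1}\cdots Z_l^{\alpha_l}$. We claim that
$$\|f\langle Z\rangle\|\le m^{(l-1)/2}\|f\|_\infty.\tag{5.2}$$

For $l=1$ this is Theorem 1.1. Let $l\ge2$. By the maximum principle, applied to the diagonal entries in a singular value decomposition of $Z_1$, we may assume that $Z_1$ is unitary. Write $Z_1=\sum_{i=1}^m\lambda_iE_i$ with mutually orthogonal rank one projections $E_i$. Then
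$$f\langle Z\rangle=\sum_{i=1}^m(I\otimes E_i)\,f(\lambda_i,\cdot)\langle Z_2,\dots,Z_l\rangle.$$
The $m$ terms have orthogonal ranges, so (5.2) follows by induction.

Now lift $T_2,\dots,T_d$ to contractions $Y_2,\dots,Y_d$ by Theorem 2.2, and extend these by zero to $L^2(\mathbb T,\mathbb C^{2n})$. They commute with multiplication by $\zeta$, so they are multiplications by contractive matrix functions $Y_j(\zeta)$. The operator $p(T)$ is a compression of multiplication by
$$p(\zeta,\cdot)\langle Y_2(\zeta),\dots,Y_d(\zeta)\rangle.$$
Apply (5.2) with $m=2n$ and $l=d-1$. ∎

We do not know whether the constant in Theorem 5.3 can be replaced by a power of $\log n$.

## 6. The finite rank hypothesis

We use the theorem of Ray [16]: for every $C$ there are three commuting contractions $T$ and a scalar polynomial $p$ with $\|p(T)\|>C\|p\|_\infty$.

**Theorem 6.1.** *(a) For $d=3$, the best constant in (1.1) tends to infinity with $n$.*

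*(b) Let $\varepsilon_1\ge\varepsilon_2\ge\cdots>0$ tend to zero. There is a triple $T$ of commuting completely non-unitary contractions with the following two properties. For all $j$ and $k$, the $k$-th largest eigenvalues of the compact operators $I-T_jT_j^*$ and $I-T_j^*T_j$ are at most $\varepsilon_k$. No constant $C$ satisfies $\|p(T)\|\le C\|p\|_\infty$ for all scalar polynomials $p$.*

**Proof.** Fix $l\ge1$. By [16] there are a triple $R$, a scalar polynomial $p$ with $\|p\|_\infty=1$, and unit vectors $x,y$ such that $|\langle p(R)x,y\rangle|>l$.

Let $J$ be the nilpotent Jordan block of size $m$, and let $v=m^{-1/2}(1,\dots,1)$. For fixed $k$ we have $\langle J^kv,v\rangle\to1$ as $m\to\infty$. So for large $m$ the triple $(R_j\otimes J)$ satisfies $\|p(R\otimes J)(x\otimes v)\|>l$.

All monomials of degree at least $m$ annihilate this triple. Hence $x\otimes v$ generates an invariant subspace of finite dimension $m_l$. Restricting to it gives a triple $R^{(l)}$ of commuting nilpotent contractive matrices with $\|p(R^{(l)})\|>l$. Its defects have rank at most $m_l$, which proves (a).

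Let $\varphi_a(z)=(z-a)/(1-az)$ for $0<a<1$. If $B$ is a nilpotent contraction, then
$$I-\varphi_a(B)\varphi_a(B)^*=(1-a^2)(I-aB)^{-1}(I-BB^*)(I-aB^*)^{-1}\longrightarrow0\qquad(a\uparrow1).$$
The same holds for the other defect. Choose $a_l$ so that all defects of $T^{(l)}=(\varphi_{a_l}(R^{(l)}_j))_{j=1}^3$ have norm at most $\varepsilon_{m_1+\dots+m_l}$.

Composition with automorphisms of the disc preserves the polydisc algebra and its norm. So the scalar von Neumann constant of $T^{(l)}$ still exceeds $l$. The triple $T=\bigoplus_lT^{(l)}$ has the required properties. It is completely non-unitary because each block has spectral radius less than one. ∎

## 7. Proof of the structure theorem

Put $R_j=T_j^*$, $R=R_1\cdots R_d$ and $Q_j=\prod_{i\ne j}R_i$. Let $D$, $D_j$ and $D_j'$ be the defect operators
$$D=(I-R^*R)^{1/2},\qquad D_j=(I-R_j^*R_j)^{1/2},\qquad D_j'=(I-Q_j^*Q_j)^{1/2}.$$
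The identity
$$D^2=\sum_{j=1}^d(R_1\cdots R_{j-1})^*D_j^2\,(R_1\cdots R_{j-1})$$
shows that $E=\operatorname{ran}D$ has dimension $r\le dn$. If $r=0$, every $R_j$ is an isometry and we take $\mathcal K=H_\infty=H$. So assume $r\ge1$, and identify $E$ with $\mathbb C^r$.

**Step 1.** *There are linear pencils $\Phi_j(z)$ on $E$, contractive for $|z|\le1$, commuting isometries $W_j$ on a space $H_\infty$, and an isometry $\Gamma\oplus\Lambda:H\to H^2(E)\oplus H_\infty$, such that*
$$\Gamma R_j=M_{\Phi_j}^*\Gamma,\qquad\Gamma R=M_z^*\Gamma,\qquad\Lambda R_j=W_j\Lambda.\tag{7.1}$$

This step is the usual construction of pencils of Berger–Coburn–Lebow type; compare [4, 6, 8, 14].

Since $R=Q_jR_j=R_jQ_j$, we have
$$\|Dx\|^2=\|D_jx\|^2+\|D_j'R_jx\|^2=\|D_jQ_jx\|^2+\|D_j'x\|^2.$$
Hence the formulas
$$a_jDx=(D_jx,\;D_j'R_jx),\qquad b_jDx=(D_jQ_jx,\;D_j'x)$$
define isometries $a_j,b_j:E\to H\oplus H$. Let $P_1,P_2$ be the two coordinate projections of $H\oplus H$. Then
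$$b_jDR_jx=(D_jRx,\;D_j'R_jx)=P_1a_jDRx+P_2a_jDx.$$
Define
$$\Phi_j(z)=a_j^*(P_2+zP_1)\,b_j=\Phi_j^0+z\Phi_j^1.$$
This pencil is contractive for $|z|\le1$. Applying $b_j^*$ to the preceding identity gives
$$DR_j=(\Phi_j^0)^*D+(\Phi_j^1)^*DR.$$
Consequently $(\Gamma x)(z)=\sum_{k\ge0}z^kDR^kx$ satisfies the first two relations in (7.1). Moreover,
$$\|\Gamma x\|^2=\|x\|^2-\lim_k\|R^kx\|^2.$$

Let $\Lambda$ be the positive square root of the strong limit of $R^{*k}R^k$, and let $H_\infty$ be the closure of its range. Then $\|\Lambda x\|=\lim_k\|R^kx\|$, so $\Gamma\oplus\Lambda$ is an isometry. Also,
$$\|\Lambda x\|=\|\Lambda Rx\|\le\|\Lambda R_jx\|\le\|\Lambda x\|.$$
Thus $W_j\Lambda x=\Lambda R_jx$ defines commuting isometries on $H_\infty$.

**Step 2.** *Construction of $S$.*

Call the matrix polynomials
$$\Phi_i\Phi_j-\Phi_j\Phi_i\quad(1\le i,j\le d)\qquad\text{and}\qquad zI-\Phi_1\cdots\Phi_d$$
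the *relations*. They have degree at most $d$. A *word* is a finite, possibly empty, product of the $\Phi_j$. Let $\mathcal N\subset H^2(E)$ be the closed span of the subspaces $wc\,H^2(E)$, where $w$ is a word and $c$ is a relation.

The subspace $\mathcal N$ is invariant under each $M_{\Phi_j}$ and contains the ranges of their commutators. Hence the compressions of the $M_{\Phi_j}$ to $H^2(E)\ominus\mathcal N$ commute.

By (7.1), $M_{wc}^*\Gamma=0$ for all $w$ and $c$. Therefore $\Gamma H\perp\mathcal N$. Set
$$\mathcal K=(H^2(E)\ominus\mathcal N)\oplus H_\infty,\qquad S_j=\big(P_{\mathcal N^\perp}M_{\Phi_j}|_{\mathcal N^\perp}\big)\oplus W_j^*,$$
and identify $H$ with its image under $\Gamma\oplus\Lambda$. Then $S$ is a tuple of commuting contractions, $S_j^*|_H=T_j^*$, and (b) holds.

**Step 3.** *Let $\mathcal W\subset\mathbb C(z)^r$ be the span, over the field $\mathbb C(z)$, of the columns of all the matrices $wc$. Then $\mathcal W$ has a basis $g_1,\dots,g_k$ consisting of such columns, each of degree at most $\delta=r+d-1$.*

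Let $\mathcal W_l$ be the span obtained from words of length at most $l$. Then
$$\mathcal W_{l+1}=\mathcal W_l+\sum_j\Phi_j\mathcal W_l.$$
So the chain is constant from the first index $l$ with $\mathcal W_{l+1}=\mathcal W_l$. If $\mathcal W_0=0$, then $\mathcal W=0$. Otherwise the dimension starts at one or more and increases at each step until the chain is constant. In both cases $\mathcal W=\mathcal W_{r-1}$, and Step 3 follows.

Let $G=[g_1\ \cdots\ g_k]$. By the definition of $\mathcal N$,
$$G\,H^2(\mathbb C^k)\subset\mathcal N.\tag{7.2}$$
For $\zeta\in\mathbb T$ put $W(\zeta)=\operatorname{ran}G(\zeta)$ and $F(\zeta)=W(\zeta)^\perp$.

Every element of $\mathcal W$ is a combination of the $g_i$ with rational coefficients. Hence, for all $\zeta\in\mathbb T$ outside a countable set, $G(\zeta)$ has rank $k$ and
$$\Phi_j(\zeta)W(\zeta)\subset W(\zeta),\qquad w(\zeta)c(\zeta)E\subset W(\zeta)\tag{7.3}$$
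for all $j$, $w$ and $c$.

**Step 4.** *For these $\zeta$, each $\Phi_j(\zeta)$ maps $F(\zeta)$ unitarily onto itself. The restrictions commute, and their product is $\zeta I$.*

By (7.3), $F(\zeta)$ is invariant under each $\Phi_j(\zeta)^*$, and $c(\zeta)^*$ vanishes on $F(\zeta)$ for every relation $c$. So the operators $\Phi_j(\zeta)^*|_{F(\zeta)}$ are commuting contractions whose product is $\bar\zeta I$. Each of them is therefore isometric, and hence unitary because the dimension is finite.

Since $\Phi_j(\zeta)$ is a contraction, the equality $\|\Phi_j(\zeta)^*v\|=\|v\|$ implies $\Phi_j(\zeta)\Phi_j(\zeta)^*v=v$. Thus on $F(\zeta)$ the matrix $\Phi_j(\zeta)$ acts as the inverse of the unitary $\Phi_j(\zeta)^*|_{F(\zeta)}$. This proves Step 4.

Define the Hardy space of the bundle $F$:
$$\mathcal M=\{f\in H^2(E):f(\zeta)\in F(\zeta)\text{ for almost every }\zeta\in\mathbb T\}.$$
It is a closed subspace, and by (7.3) it is orthogonal to $\mathcal N$. So $\mathcal M\subset\mathcal K$. By Step 4, the $M_{\Phi_j}$ leave $\mathcal M$ invariant and act on it as commuting isometries with product $M_z$. In particular $S_j=M_{\Phi_j}$ on $\mathcal M$, which proves (c).

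The Cayley–Hamilton theorem for $\Phi_j(z)$ shows that the polynomials (4.1) annihilate $S|_{\mathcal M}$. On their common zero set, a given value of $z_1\cdots z_d$ allows at most $r$ values of each coordinate. So this set has dimension at most one, which proves (d).

**Step 5.** *The subspace $\mathcal N\oplus\mathcal M$ has codimension at most $2kr\delta$ in $H^2(E)$.*

If $k=0$, then $\mathcal M=H^2(E)$ and there is nothing to prove. Let $k\ge1$. For $\zeta\in\mathbb T$ put
$$\pi(\zeta)=\zeta^{k\delta}\det\big(G(\zeta)^*G(\zeta)\big),\qquad Y(\zeta)=\zeta^{k\delta}\operatorname{adj}\big(G(\zeta)^*G(\zeta)\big)\,G(\zeta)^*.$$
The entries of $G^*G$ are trigonometric polynomials with exponents in $[-\delta,\delta]$, and those of $G^*$ have exponents in $[-\delta,0]$. Hence $\pi$ is a nonzero polynomial of degree at most $2k\delta$, and $Y$ is a matrix polynomial.

The orthogonal projection onto $W(\zeta)$ is $G(G^*G)^{-1}G^*$. Therefore, for almost every $\zeta$,
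$$G(\zeta)Y(\zeta)=\pi(\zeta)\,P_{W(\zeta)}.$$
Given $f\in H^2(E)$, write
$$\pi f=G\,(Yf)+(\pi I-GY)f.$$
The first term lies in $\mathcal N$ by (7.2). The second lies in $H^2(E)$ and has boundary values $\pi(\zeta)P_{F(\zeta)}f(\zeta)$, so it lies in $\mathcal M$.

The closed subspace $\mathcal N\oplus\mathcal M$ thus contains the closure of $\pi H^2(E)$. This closure is $\beta H^2(E)$, where $\beta$ is the Blaschke product formed from the zeros of $\pi$ in $\mathbb D$. Its codimension is $r\deg\beta\le2kr\delta$, which proves Step 5.

Finally, $\mathcal K\ominus\mathcal K_1=H^2(E)\ominus(\mathcal N\oplus\mathcal M)$, and
$$2kr\delta\le2r^2(r+d-1)\le4(dn)^3.$$
This proves (a) and completes the proof of Theorem 4.1. ∎
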